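\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\D{\mathcal D}
\def\I{\mathcal I}
\def\Q{\mathbf Q}
\def\RP{\mathbf{RP}}
\def\IT{\mathrm{IT}}
\def\AP{\mathrm{AP}}
\def\Ind{\mathrm{Ind}}
\def\supp{\operatorname{supp}}
\def\ep{\varepsilon}

\begin{document}

\title[Nilfactors, independence and regularity]{Nilfactors, independence along progressions and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that no nontrivial pair of a minimal system has infinite independence sets containing arbitrarily long arithmetic progressions. We prove that the system is then a regular (almost everywhere one-to-one) extension of its maximal $\infty$-step nilfactor. The theorem is obtained for every order $d\le\infty$ and for tuples, and a localized form of the hypothesis is shown to be equivalent to regularity. We also answer a question of Qiu and Yu, with the optimal step: for almost every point $x$ of a minimal system, the closure of $\{(T^nx,\ldots,T^{dn}x):n\in\N\}$ contains the $d$-th power of the fibre of $x$ over the maximal $(d-1)$-step nilfactor. Both results have polynomial versions when $T^p$ is ergodic for all but finitely many primes $p$, and both fail along squares in general.
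\end{abstract}

\maketitle

\section{Introduction}

This paper is about the independence that a minimal system must display when it differs from a maximal nilfactor on a set of positive measure. We begin with the questions behind the work, and then describe the answers.

\subsection{Motivations}

Let $(X,T)$ be a minimal system. For $d\in\N\cup\{\infty\}$ let $\pi_d:X\to X_d=X/\RP^{[d]}$ be its maximal $d$-step nilfactor. This factor has a unique invariant measure $\nu_d$, so $|\pi_d^{-1}(y)|$ is $\nu_d$-a.e.\ equal to a constant $N_d\in\N\cup\{\infty\}$. The extension $\pi_d$ is called \emph{regular} if $N_d=1$. In that case $\pi_d$ is almost one-to-one and $X$ is uniquely ergodic. Regularity is much stronger than being almost one-to-one, as Toeplitz systems of positive entropy show.

Our first motivation is a theorem of Dong, Donoso, Maass, Shao and Ye \cite{DDMSY}. A pair of points is an $\Ind_{fip}$-pair if all of its pairs of neighborhoods have arbitrarily long finite IP-sets as independence sets. They proved that $\pi_\infty$ is almost one-to-one when there are no nontrivial $\Ind_{fip}$-pairs, and conjectured that $X$ is then uniquely ergodic. Qiu and Yu \cite{QY} settled the conjecture in a strong form: $N_\infty\le k$ if no $k+1$ distinct points form an $\Ind_{fip}$-tuple. For finite $d$, Qiu \cite{Q} showed that $\pi_d$ is almost one-to-one when there are no nontrivial $\mathrm{IN}^{[d]}$-pairs. These are defined by independence along arbitrarily large finite unions of IP-sets with $d$ generators.

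The second motivation comes from two more demanding kinds of independence. One is independence along arbitrarily long arithmetic progressions, which defines the $\Ind_{ap}$-pairs (see \cite{CS}). A minimal system without nontrivial $\Ind_{ap}$-pairs is known to be an almost one-to-one extension of $X_\infty$; see \cite[Theorem 5.30]{Al}, which covers finitely generated abelian groups. As far as we know, neither regularity nor unique ergodicity has been proved in this case. The other is independence along an infinite set, which defines the $\IT$-pairs, or untame pairs \cite{KL}. A minimal system without nontrivial $\IT$-pairs has $N_1=1$ by a theorem of Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}, and Liu, Xu and Zhang \cite{LXZ} proved the corresponding bound for tuples. How to combine untame pairs with $\Ind_{fip}$-pairs was left open in \cite[Section 5]{DDMSY}, already for distal systems.

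The third motivation is the saturation theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}. Write $\RP^{[d]}[x]=\pi_d^{-1}(\pi_d(x))$. Their theorem says that for a residual set of $x\in X$ and every $d\in\N$,
\begin{equation}\label{eq:sat}
\big(\RP^{[\infty]}[x]\big)^d\subset\overline{\{(T^nx,T^{2n}x,\ldots,T^{dn}x):n\in\Z\}} .
\end{equation}
Polynomial versions and refinements are given in \cite{Q2,GKLMRR,Ko}. Qiu and Yu asked whether \eqref{eq:sat} holds almost everywhere for each ergodic measure \cite[Question 1.3]{QY}. They proved the analogue for cubes, and deduced from it the result quoted above.

\subsection{Main results of the paper}

We call a tuple of points an \emph{$\IT^{[d]}$-tuple} if each of its tuples of neighborhoods has an independence set of the form
\[
\bigcup_{j\ge1}\{n_j,2n_j,\ldots,dn_j\}\quad(d<\infty),\qquad
\bigcup_{j\ge1}\{n_j,2n_j,\ldots,jn_j\}\quad(d=\infty),
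\]
with $1\le n_1<n_2<\cdots$. For pairs we have $\IT^{[1]}=\IT$ and
\[
\IT^{[\infty]}\subset\Ind_{ap}\subset\Ind_{fip},\qquad
\IT^{[\infty]}\subset\IT^{[d]}\subset\IT\cap\mathrm{IN}^{[d]} .
\]
So each of the hypotheses on pairs recalled above implies that there are no nontrivial $\IT^{[\infty]}$-pairs.

The main result is Theorem \ref{main}: \emph{for every $d\in\N\cup\{\infty\}$, if no $k+1$ distinct points of a minimal system form an $\IT^{[d]}$-tuple, then $N_d\le k$.} In particular, a minimal system without nontrivial $\IT^{[d]}$-pairs is a regular extension of $X_d$. For $\Z$-actions this contains all the structure theorems on independence quoted above. The case $d=1$ is that of \cite{FGJO,LXZ}.

For $d=\infty$ the bound becomes a necessary and sufficient condition once independence is localized to sets of positive measure (Theorem \ref{converse}). A version without minimality is Theorem \ref{nonminimal}. For minimal distal systems we get $\IT^{[d]}=\RP^{[d]}$ for all $d$ (Corollary \ref{open}), which joins the two results discussed in \cite[Section 5]{DDMSY}.

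We also answer the question of Qiu and Yu: \emph{the inclusion \eqref{eq:sat} holds almost everywhere, even with $\RP^{[d-1]}$ in place of $\RP^{[\infty]}$}, and the order $d-1$ is optimal (Theorem \ref{saturation}).

Finally we examine how far the configurations can be changed. Progressions may be replaced by arbitrary polynomial patterns if $T^p$ is ergodic for all but finitely many primes $p$. Without this assumption, both regularity and almost everywhere saturation can fail along squares. The main result also becomes false for infinite IP-sets, and even for sums of a three-element set and an infinite set.

The proofs rest on the following principle (Corollary \ref{support}). On an inverse limit of nilsystems, whether a weighted multiple correlation of nonnegative measurable functions vanishes depends only on the \emph{closed} supports of the functions. The reason is that the associated dual functions are continuous.

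Several ingredients have antecedents. Continuity of dual functions along cubes is due to Host, Kra and Maass \cite{HKM}. Related continuous disintegrations are used in \cite{KMRR,HR}, and the device of joining a system with a topological model of its measurable nilfactor appears in \cite{KMRR}. Measurable characteristic factors were used to produce topological configurations in \cite[Section 6]{DDMSY} and in \cite{GHSY,Ko}. We do not use the saturation theorems or the results of \cite{QY}.

\subsection{Organization of the paper}

Section \ref{s:pre} fixes notation and states the results we rely on. Section \ref{s:dual} establishes the principle just described. Section \ref{s:ae} applies it to almost every fibre, and Section \ref{s:structure} contains the structure theorems. The examples are in Section \ref{s:ex}. A lemma on homogeneous measures is proved in the Appendix.

\section{Preliminaries}\label{s:pre}

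\subsection{Topological dynamical systems and nilfactors}

A \emph{system} $(X,T)$ consists of a compact metric space $(X,\rho)$ and a homeomorphism $T$. A \emph{system of order $d$} is an inverse limit of minimal $d$-step nilsystems; for $d=\infty$ the steps are unrestricted. Such a system is minimal, distal and uniquely ergodic.

For $d\in\N$, the set $\Q^{[d]}$ is the closure of the points $(T^{\mathbf n\cdot\epsilon}x)_{\epsilon\in\{0,1\}^d}$ with $x\in X$ and $\mathbf n\in\Z^d$. A pair $(x,x')$ belongs to $\RP^{[d]}$ if for every $\delta>0$ there are $u,v\in X$ and $\mathbf n\in\Z^d$ such that $\rho(x,u)<\delta$, $\rho(x',v)<\delta$ and $\rho(T^{\mathbf n\cdot\epsilon}u,T^{\mathbf n\cdot\epsilon}v)<\delta$ for all nonzero $\epsilon\in\{0,1\}^d$. We put $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$ and $\RP^{[0]}=X\times X$. A system of order $0$ is a point.

\begin{thm}\label{rp}
Let $(X,T)$ be minimal and $0\le d\le\infty$.
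\begin{enumerate}
\item $\RP^{[d]}$ is a closed invariant equivalence relation, and $X_d=X/\RP^{[d]}$ is the maximal factor of order $d$.
\item For finite $d$, $(x,x')\in\RP^{[d]}$ if and only if $(x,x',\ldots,x')\in\Q^{[d+1]}$.
\item If $(x,x')\in\RP^{[d]}$ and $z$ is a point of a system of order $d$, then $(x',z)$ lies in the orbit closure of $(x,z)$ under $T\times T$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{HKM,SY,DDMSY}. Part (3) restates the implication $(1)\Rightarrow(2)$ of \cite[Theorem E]{HSY}. That implication says that, for each neighborhood $U$ of $x'$, the set $\{n:T^nx\in U\}$ meets the set of return times of any point of a $d$-step nilsystem to any of its neighborhoods.

\subsection{Independence}

Let $D,U_1,\ldots,U_k\subset X$. A set $I\subset\Z$ is an \emph{independence set for $(U_1,\ldots,U_k)$ on $D$} if
\[
D\cap\bigcap_{t\in F}T^{-t}U_{s(t)}\ne\emptyset
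\]
for all finite $F\subset I$ and all $s:F\to\{1,\ldots,k\}$. When $D$ is not mentioned, here and below, it is $X$.

\begin{de}
Let $1\le d\le\infty$. An \emph{$\AP_d$-set} is a set $\bigcup_{j\ge1}\{n_j,2n_j,\ldots,d_jn_j\}$ with $1\le n_1<n_2<\cdots$, where $d_j=d$ if $d<\infty$ and $d_j=j$ if $d=\infty$.

A tuple $(x_1,\ldots,x_k)$ is an \emph{$\IT^{[d]}$-tuple on $D$} if, for all neighborhoods $U_i$ of $x_i$, some $\AP_d$-set is an independence set for $(U_1,\ldots,U_k)$ on $D$. It is an \emph{$\Ind_{fip}$-tuple on $D$} if, for all such neighborhoods and all $r\in\N$, there are distinct $a_1,\ldots,a_r\in\N$ whose nonempty subset sums form an independence set on $D$. A tuple is \emph{essential} if its entries are pairwise distinct.
\end{de}

Taking $a_i=2^{i-1}n_j$ with $j$ large, we see that $\IT^{[\infty]}$-tuples on $D$ are $\Ind_{fip}$-tuples on $D$.

\subsection{Multiple correlations}

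Fix a nonprincipal ultrafilter $\omega$ on $\N$. For a bounded sequence put
\[
\M(a(n))=\lim_{N\to\omega}\frac1N\sum_{n=1}^Na(n).
\]
A \emph{pattern} is a tuple $P=(p_1,\ldots,p_L)$ of distinct nonzero polynomials with integer coefficients and zero constant term. We always set $p_0=0$, and we write $P(n)=\{p_1(n),\ldots,p_L(n)\}$. For an invariant measure $\mu$ and bounded real measurable functions $f_i$, let
\[
c_\mu(f_0,\ldots,f_L;n)=\int\prod_{i=0}^Lf_i\circ T^{p_i(n)}\,d\mu .
\]

\begin{thm}[Bergelson--Leibman \cite{BL}]\label{bl}
For every pattern, every invariant probability measure $\mu$ and every $A$ with $\mu(A)>0$, we have $\M(c_\mu(1_A,\ldots,1_A;n))>0$.
\end{thm}

Let $\mu$ be ergodic. For finite $d$ let $(Z_d,m_d,T)$ be its Host--Kra factor of order $d$, and let $Z_\infty$ be the factor generated by all the $Z_d$. By \cite{HK1} each of these is a measurable inverse limit of ergodic nilsystems, of step at most $d$. Factor maps between ergodic nilsystems agree almost everywhere with continuous ones (see \cite{HKM}). So for $0\le d\le\infty$ we may take $Z_d$ to be a topological system of order $d$, with a Borel factor map $\theta_d:(X,\mu)\to(Z_d,m_d)$. This map need not be continuous, and $Z_d$ may be larger than $X_d$.

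\begin{thm}\label{char}
Let $\mu$ be ergodic, let $P$ be a pattern, and put
\[
e(n)=c_\mu(f_0,\ldots,f_L;n)-c_{m_d}\big(\E(f_0|Z_d),\ldots,\E(f_L|Z_d);n\big).
\]
\begin{enumerate}
\item If $P=(n,2n,\ldots,Ln)$ and $L\le d+1$, then $\M(e(n))=0$.
\item If $P=(n,2n,\ldots,Ln)$ and $L\le d$, or if $d=\infty$, then $\M(|e(n)|)=0$.
\end{enumerate}
\end{thm}

Part (1) is from \cite{HK1}, and the linear case of (2) is from \cite[Section 4]{BHK}. The polynomial case of (2) follows in the same way from the control of polynomial averages by Host--Kra seminorms \cite{HK2,L2}. One applies that control to the functions $f_i\otimes f_i$ on the ergodic components of $\mu\times\mu$; this deduction is written out in \cite[Section 3.2]{Ko}.

\begin{de}
For an ergodic measure $\mu$, let $\Pi(\mu)$ be the set of primes $p$ such that $T^p$ is not ergodic. A pattern $P$ is \emph{$d$-admissible} for $\mu$ if either
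\begin{enumerate}
\item[(a)] $P=(n,2n,\ldots,Ln)$ with $L\le d$, or
\item[(b)] $d=\infty$ and $\Pi(\mu)$ is finite.
\end{enumerate}
\end{de}

Admissibility passes to factors. Only case (a) is needed for the statements about arithmetic progressions.

\subsection{Polynomial orbits in nilmanifolds}

Let $W=G/\Gamma$ be a nilmanifold. We call a probability measure on $W$ \emph{homogeneous} if, for some connected closed subgroup $H$ of $G$, it is $H$-invariant and carried by finitely many closed $H$-orbits.

\begin{thm}[Leibman \cite{L1}]\label{leib}
Let $w\in W$ and $g(\mathbf n)=a_1^{q_1(\mathbf n)}\cdots a_s^{q_s(\mathbf n)}$, where $a_i\in G$ and the $q_i$ are integer polynomials on $\Z^r$. There is a homogeneous measure $\lambda$ such that, for every $F\in C(W)$, the averages of $F(g(\mathbf n)w)$ along every F\o lner sequence of $\Z^r$ converge to $\int F\,d\lambda$.
\end{thm}

Since the F\o lner sequence is arbitrary, this limit may be computed as an iterated limit of averages whenever the inner limits exist.

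\section{Dual functions on $\infty$-step nilsystems}\label{s:dual}

Throughout this section $(Z,T)$ is a system of order $\infty$ with invariant measure $m$, the pattern $P=(p_1,\ldots,p_L)$ is $\infty$-admissible for $m$, and $E$ is an arbitrary subset of $\N$. We study the multilinear form
\[
\Lambda_E(f_0,\ldots,f_L)=\M\big(1_E(n)\,c_m(f_0,\ldots,f_L;n)\big).
\]

\subsection{Continuity}

\begin{prop}\label{dual}
Fix $i\in\{0,\ldots,L\}$ and measurable functions $f_j:Z\to[0,1]$ for $j\ne i$. There is a continuous function $\D:Z\to[0,1]$ such that
\[
\Lambda_E(f_0,\ldots,f_L)=\int f_i\,\D\,dm\qquad\text{for all }f_i\in L^\infty(m).
\]
\end{prop}

We prepare the proof with two lemmas. The first is the only place where the finiteness of $\Pi(m)$ is used.

\begin{lem}\label{smooth}
Let $q=p_j-p_i$ with $j\ne i$. For every $\ep>0$ there is $\delta>0$ such that
\[
\M\Big(\int g\cdot f\circ T^{q(n)}\,dm\Big)\le\ep\int g\,dm
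\]
whenever $g\ge0$ is bounded, $0\le f\le1$ and $\int f\,dm<\delta$.
\end{lem}

\begin{proof}
The averages of $f\circ T^{q(n)}$ converge in $L^2(m)$ to a function $f^*\ge0$. It suffices to make $\|f^*\|_\infty$ small.

In case (a), $q(n)=an$ with $a\ne0$, and $f^*$ is $T^a$-invariant. The function $\sum_{0\le r<|a|}f^*\circ T^r$ is $T$-invariant, so it equals $|a|\int f\,dm$. Hence $f^*\le|a|\delta$.

In case (b), let $\Omega=\prod_{p\in\Pi(m)}\Z_p$, a finite product of rings of $p$-adic integers. The order of a root of unity which is an eigenvalue has all its prime factors in $\Pi(m)$. So the rational Kronecker factor of $Z$ is the rotation by $1$ on a quotient of $\Omega$. Let $\bar f$ be the conditional expectation of $f$ on this factor, viewed as a function on $\Omega$. By the spectral theorem and Weyl's theorem, $f^*$ is measurable with respect to this factor, and
\[
f^*(u)=\int_\Omega\bar f(u+q(t))\,dt,
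\]
as one checks on characters.

On $\Z_p$ the map $q$ is locally a similarity away from the finitely many zeros of $q'$. Therefore the image under $q$ of the Haar measure of $\Omega$ has a density $\phi\in L^1(\Omega)$. For every $C>0$ we get $f^*\le C\delta+\int_{\{\phi>C\}}\phi$. It remains to choose $C$ large and then $\delta$ small.
\end{proof}

The second lemma is a standard property of homogeneous spaces. A proof is included in the Appendix.

\begin{lem}\label{homog}
Let $\lambda$ be a homogeneous measure on a product $W_1\times W_2$ of nilmanifolds, and let $F\in C(W_1\times W_2)$. Then $\E_\lambda(F|W_2)$ agrees almost everywhere with a continuous function on $W_2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{dual}]
For $f_i\ge0$ we have $0\le\Lambda_E(f_0,\ldots,f_L)\le\int f_i\,dm$. So there is a unique $\D\in L^\infty(m)$ satisfying the required identity, and $0\le\D\le1$. Since $m$ has full support, $C(Z)$ is closed in $L^\infty(m)$. It is therefore enough to approximate $\D$ in $L^\infty(m)$ by continuous functions.

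\medskip
\noindent\emph{Step 1: reduction to a nilsystem.}
Replace one function $f_j$, $j\ne i$, by $f_j':Z\to[0,1]$, and let $\D'$ be the resulting function. Then
\[
\Big|\int f_i\,(\D-\D')\,dm\Big|\le\M\Big(\int|f_i|\cdot|f_j-f_j'|\circ T^{p_j(n)-p_i(n)}\,dm\Big).
\]
By Lemma \ref{smooth}, $\|\D-\D'\|_\infty$ is small when $\|f_j-f_j'\|_1$ is small. Thus we may assume that the $f_j$, $j\ne i$, are continuous functions on one nilsystem of the inverse limit. The form $\Lambda_E$ is then unchanged when $f_i$ is replaced by its conditional expectation on that nilsystem. So we may assume that $Z$ is a minimal nilsystem and that the $f_j$, $j\ne i$, are continuous.

\medskip
\noindent\emph{Step 2: two homogeneous measures.}
Let $W=Z^{L+1}$ and $S=T\times\cdots\times T$. Let $\xi_n$ be the image of $m$ under $z\mapsto(T^{p_0(n)}z,\ldots,T^{p_L(n)}z)$, and let $w_n$ be the image under this map of a fixed point $z_*\in Z$. Theorem \ref{leib}, applied to
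\[
(a,n)\mapsto S^aw_n\qquad\text{and}\qquad(a,b,n)\mapsto(S^{a+b}w_n,S^aw_n),
\]
gives homogeneous measures $\xi$ on $W$ and $\lambda$ on $W\times W$.

In the first sequence, average over $a$ and then over $n$. By unique ergodicity of $Z$ we find $\xi=\lim_N\frac1N\sum_{n=1}^N\xi_n$. In particular $\xi$ is $S$-invariant and all its marginals equal $m$.

Let $\I$ be the $\sigma$-algebra of $S$-invariant sets. In the second sequence, average over $(a,n)$ and then over $b$. For $F,F'\in C(W)$ this gives
\[
\int F\otimes F'\,d\lambda=\lim_{B\to\infty}\frac1B\sum_{b=1}^B\int F\circ S^b\cdot F'\,d\xi=\int\E_\xi(F|\I)\,F'\,d\xi .
\]
Thus $\E_\xi(F|\I)$ is the conditional expectation of $F\otimes1$ on the second factor of $(W\times W,\lambda)$. By Lemma \ref{homog} it has a continuous version.

\medskip
\noindent\emph{Step 3: the weight.}
The functional $F\mapsto\M(1_E(n)\int F\,d\xi_n)$ on $C(W)$ is an $S$-invariant measure dominated by $\xi$. It therefore equals $\psi\,\xi$ for an $S$-invariant function $\psi$ with $0\le\psi\le1$. Put $\Phi(z_0,\ldots,z_L)=\prod_{j\ne i}f_j(z_j)$. Testing against continuous functions $f_i$, we see that
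\[
\D=\E_\xi(\psi\Phi\,|\,z_i).
\]

Let $\ep>0$. Choose $F\in C(W)$ with $\|\psi-F\|_{L^1(\xi)}<\ep$, and let $\psi'$ be a continuous version of $\E_\xi(F|\I)$. Then $|\psi-\psi'|$ is $S$-invariant almost everywhere and has integral less than $\ep$. Its conditional expectation on $z_i$ is $T$-invariant, hence constant by ergodicity of $m$. Consequently
\[
\big|\D-\E_\xi(\psi'\Phi\,|\,z_i)\big|\le\E_\xi\big(|\psi-\psi'|\,\big|\,z_i\big)<\ep
\]
almost everywhere. By Lemma \ref{homog}, $\E_\xi(\psi'\Phi\,|\,z_i)$ has a continuous version. This is the required approximation.
\end{proof}

\subsection{Vanishing depends only on supports}

For a bounded measurable $f\ge0$, let $\supp f$ be the closed support of the measure $f\,dm$. This set can have much larger measure than $\{f>0\}$.

\begin{cor}\label{support}
Let $f_i,g_i:Z\to[0,1]$ be measurable, with $\supp g_i\subset\supp f_i$ for $0\le i\le L$. If $\Lambda_E(f_0,\ldots,f_L)=0$, then $\Lambda_E(g_0,\ldots,g_L)=0$.
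\end{cor}

\begin{proof}
We replace the functions one at a time. To replace $f_i$, take $\D$ from Proposition \ref{dual}. Since $\int f_i\D\,dm=0$, the open set $\{\D>0\}$ misses $\supp f_i$. It therefore misses $\supp g_i$, and $\int g_i\D\,dm=0$.
\end{proof}

\section{Independence in almost every fibre}\label{s:ae}

In this section $\mu$ is an ergodic measure on a system $(X,T)$. Minimality is assumed only where stated. We fix a countable base of $X$ and call its members \emph{basic} sets.

\subsection{A criterion for independence}

For a Borel set $A\subset X$ and $0\le d\le\infty$, put
\[
\Sigma_d(A)=\supp\E(1_A|Z_d).
\]
Thus $z\in\Sigma_d(A)$ if and only if $\mu(A\cap\theta_d^{-1}V)>0$ for every open $V\ni z$. Let $J_d\subset X\times Z_d$ be the support of the image of $\mu$ under $x\mapsto(x,\theta_d(x))$. It is closed and invariant. We write $J_d[z]=\{x:(x,z)\in J_d\}$.

\begin{lem}\label{fibre}
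Let $0\le d\le\infty$.
\begin{enumerate}
\item If an open set $U$ meets $J_d[z]$, then $z\in\Sigma_d(U)$.
\item If $X$ is minimal, then $\RP^{[d]}[x]\subset J_d[\theta_d(x)]$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For every open $V\ni z$ the set $U\times V$ meets $J_d$, so $\mu(U\cap\theta_d^{-1}V)>0$.

(2) For almost every $x$ the point $(x,\theta_d(x))$ lies in $J_d$, and so does its orbit closure. Apply Theorem \ref{rp}(3).
\end{proof}

\begin{prop}\label{criterion}
Let $A,U_1,\ldots,U_k$ be Borel sets such that $\mu(A)>0$ and
\[
\theta_d(A)\subset\Sigma_d(U_1)\cap\cdots\cap\Sigma_d(U_k).
\]
\begin{enumerate}
\item If $k\le d+1$, then $\mu(A\cap T^{-n}U_1\cap\cdots\cap T^{-kn}U_k)>0$ for some $n\in\N$.
\item If $P_1,P_2,\ldots$ are $d$-admissible patterns, there are $1\le n_1<n_2<\cdots$ such that
\[
\mu\Big(A\cap\bigcap_{t\in F}T^{-t}U_{s(t)}\Big)>0
\]
for all finite $F\subset\bigcup_jP_j(n_j)$ and all $s:F\to\{1,\ldots,k\}$. Moreover, the polynomials of $P_j$ take distinct values at $n_j$.
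\end{enumerate}
\end{prop}

\begin{proof}
Write $f_B=\E(1_B|Z_d)$. The sets $\Sigma_d(U_i)$ are closed, so
\begin{equation}\label{eq:incl}
\supp f_C\subset\supp f_{U_i}\qquad\text{for all Borel }C\subset A\text{ and all }i.
\end{equation}

(1) Use the pattern $(n,2n,\ldots,kn)$. If there is no such $n$, then Theorem \ref{char}(1) gives $\Lambda_\N(f_A,f_{U_1},\ldots,f_{U_k})=0$. By \eqref{eq:incl} and Corollary \ref{support}, $\Lambda_\N(f_A,\ldots,f_A)=0$. By Theorem \ref{char}(1) again, $\M(c_\mu(1_A,\ldots,1_A;n))=0$. This contradicts Theorem \ref{bl}.

(2) Suppose that $n_1,\ldots,n_{j-1}$ have been chosen, and let $F=\bigcup_{l<j}P_l(n_l)$. Let $\mathcal C$ be the finite family of sets $A\cap\bigcap_{t\in F}T^{-t}U_{s(t)}$ with $s:F\to\{1,\ldots,k\}$. Assume inductively that they all have positive measure. For $j=1$ the family is $\{A\}$.

We work with the pattern $P_j=(p_1,\ldots,p_L)$. Apply Theorem \ref{bl} to the set $\prod_{C\in\mathcal C}C$ in a Cartesian power of $(X,\mu,T)$. We obtain $\delta>0$ such that
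\[
R=\{n\in\N: c_\mu(1_C,\ldots,1_C;n)>\delta\text{ for all }C\in\mathcal C\}
\]
satisfies $\M(1_R)>0$. For $C\in\mathcal C$ and $\sigma\in\{1,\ldots,k\}^L$, let
\[
E=E(C,\sigma)=\Big\{n\in R:\mu\Big(C\cap\bigcap_{i=1}^LT^{-p_i(n)}U_{\sigma(i)}\Big)=0\Big\}.
\]
Theorem \ref{char}(2) gives $\Lambda_E(f_C,f_{U_{\sigma(1)}},\ldots,f_{U_{\sigma(L)}})=0$. By \eqref{eq:incl} and Corollary \ref{support}, $\Lambda_E(f_C,\ldots,f_C)=0$. A second use of Theorem \ref{char}(2) yields
\[
\delta\,\M(1_E)\le\M\big(1_E(n)\,c_\mu(1_C,\ldots,1_C;n)\big)=0 .
\]

There are only finitely many sets $E(C,\sigma)$, so infinitely many elements of $R$ lie in none of them. Among these choose $n_j$ larger than the previous terms, and so large that $p_1(n_j),\ldots,p_L(n_j)$ are distinct and do not belong to $F$. The inductive assumption now holds for $F\cup P_j(n_j)$.
\end{proof}

\subsection{Tuples in a typical fibre}

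\begin{thm}\label{ae}
Let $1\le d\le\infty$ and let $D\subset X$ be a Borel set. For $\mu$-a.e.\ $x\in D$ the following holds. If $U_1,\ldots,U_k$ are open sets meeting $J_d[\theta_d(x)]$ and $P_1,P_2,\ldots$ are $d$-admissible patterns, then there are $1\le n_1<n_2<\cdots$ such that $\bigcup_jP_j(n_j)$ is an independence set for $(U_1,\ldots,U_k)$ on $D$.

In particular, if $X$ is minimal, then for $\mu$-a.e.\ $x\in D$ every tuple of points of $\RP^{[d]}[x]$ is an $\IT^{[d]}$-tuple on $D$.
\end{thm}

\begin{proof}
For a finite tuple $\mathcal U=(U_1,\ldots,U_k)$ of basic sets, put
\[
A_{\mathcal U}=D\cap\theta_d^{-1}\big(\Sigma_d(U_1)\cap\cdots\cap\Sigma_d(U_k)\big).
\]
Remove from $D$ those of the countably many sets $A_{\mathcal U}$ which are null, and let $x$ be a remaining point. Open sets meeting $J_d[\theta_d(x)]$ can be shrunk to basic sets with the same property. For the resulting tuple $\mathcal U$ we have $x\in A_{\mathcal U}$ by Lemma \ref{fibre}(1). Hence $\mu(A_{\mathcal U})>0$, and Proposition \ref{criterion}(2) applies to $A_{\mathcal U}$.

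The last assertion follows from Lemma \ref{fibre}(2), with $P_j=(n,2n,\ldots,d_jn)$.
\end{proof}

The next lemma shows that $\RP^{[d]}[x]$ cannot be replaced by a larger set.

\begin{lem}\label{inrp}
In a minimal system, every $\IT^{[d]}$-pair belongs to $\RP^{[d]}$.
\end{lem}

\begin{proof}
An $\AP_\infty$-set contains an $\AP_d$-set for each finite $d$, so we may assume $d<\infty$. Factor maps send $\IT^{[d]}$-pairs to $\IT^{[d]}$-pairs. So we may also assume $X=X_d$, that is, $\RP^{[d]}$ is the diagonal.

Let $(x_1,x_2)$ be an $\IT^{[d]}$-pair and let $U_1,U_2$ be the $\delta$-balls around $x_1,x_2$. Using two blocks of an $\AP_d$-set, we find $n<n'$ and $u,v\in X$ such that
\[
T^tu,\,T^tv\in U_1\quad\text{for }t\in\{n,\ldots,dn\}\cup\{n',\ldots,(d-1)n'\},
\]
while $T^{dn'}u\in U_1$ and $T^{dn'}v\in U_2$. Let $\delta\to0$. The vector $(n,\ldots,n)$ shows that every limit point of $(u,v)$ lies in $\RP^{[d]}$, so $\rho(u,v)\to0$. Now the points $T^{dn'}u$, $T^{dn'}v$ and the vector $(-n',\ldots,-n')$ show that $(x_1,x_2)\in\RP^{[d]}$.
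\end{proof}

\begin{cor}\label{open}
Let $X$ be minimal and $1\le d\le\infty$. If $\pi_d$ is open, in particular if $X$ is distal, then the $\IT^{[d]}$-tuples are exactly the tuples contained in a fibre of $\pi_d$.
\end{cor}

\begin{proof}
If open sets $U_1,\ldots,U_k$ meet a common fibre, then $\pi_d^{-1}(\bigcap_i\pi_d(U_i))$ is open and nonempty. It has positive measure, so it contains a point to which the last assertion of Theorem \ref{ae} applies. The converse is Lemma \ref{inrp}.
\end{proof}

\subsection{The question of Qiu and Yu}

\begin{thm}\label{saturation}
Let $(X,T)$ be minimal and let $\mu$ be ergodic. For $\mu$-a.e.\ $x$ the following hold.
\begin{enumerate}
\item For every $d\in\N$,
\[
\big(\RP^{[d-1]}[x]\big)^d\subset\overline{\{(T^nx,T^{2n}x,\ldots,T^{dn}x):n\in\N\}} .
\]
\item If $\Pi(\mu)$ is finite, then for every pattern $(p_1,\ldots,p_L)$,
\[
\big(\RP^{[\infty]}[x]\big)^L\subset\overline{\{(T^{p_1(n)}x,\ldots,T^{p_L(n)}x):n\in\N\}} .
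\]
\end{enumerate}
\end{thm}

\begin{proof}
For basic sets $U_1,\ldots,U_d$, the set
\[
\theta_{d-1}^{-1}\Big(\bigcap_{i=1}^d\Sigma_{d-1}(U_i)\Big)\setminus\bigcup_{n\in\N}\bigcap_{i=1}^dT^{-in}U_i
\]
is null by Proposition \ref{criterion}(1). Let $x$ lie outside all these sets and satisfy Lemma \ref{fibre}(2) for all orders. Suppose that the basic sets $U_1,\ldots,U_d$ meet $\RP^{[d-1]}[x]$. By Lemma \ref{fibre}, $\theta_{d-1}(x)\in\bigcap_i\Sigma_{d-1}(U_i)$. So there is $n\in\N$ with $T^{in}x\in U_i$ for all $i$. This proves (1).

Part (2) is proved in the same way, using $\theta_\infty$ and Proposition \ref{criterion}(2) for each of the countably many patterns.
\end{proof}

\begin{rem}
For $d\ge2$ the order $d-1$ in (1) cannot be lowered. Let $X$ be a system of order $d-1$ which is not of order $d-2$. By distality, no class $\RP^{[d-2]}[x]$ is a singleton. Suppose that $(x,\ldots,x,x')$ lies in the closure in (1). The vectors $(n,\ldots,n)\in\Z^d$ then give a point of $\Q^{[d]}$ with one vertex $x'$ and all other vertices $x$. By the symmetry of $\Q^{[d]}$ and Theorem \ref{rp}(2), $x'=x$.
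\end{rem}

\section{The structure of systems without essential $\IT^{[d]}$-tuples}\label{s:structure}

\subsection{Minimal systems}

We come to the main theorem.

\begin{thm}\label{main}
Let $(X,T)$ be minimal, $1\le d\le\infty$ and $k\in\N$. Suppose that $X$ has no essential $\IT^{[d]}$-tuple of length $k+1$. Then:
\begin{enumerate}
\item $N_d\le k$;
\item $X$ has at most $k$ ergodic measures;
\item for some $k'\le k$, the fibres of $\pi_d$ over a residual set have exactly $k'$ points.
\end{enumerate}
In particular, a minimal system without nontrivial $\IT^{[d]}$-pairs is uniquely ergodic, and is a regular almost one-to-one extension of its maximal $d$-step nilfactor.
\end{thm}

We need one elementary fact.

\begin{lem}\label{count}
Let $Y'\to Y$ be a factor map onto a uniquely ergodic system. If almost every fibre has at most $k$ points, then $Y'$ has at most $k$ ergodic measures.
\end{lem}

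\begin{proof}
Any $k+1$ distinct ergodic measures would be carried by pairwise disjoint $\sigma$-compact sets. Each of these sets projects onto a set of full measure. So almost every fibre would meet all $k+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any ergodic measure $\mu$. By Theorem \ref{ae} with $D=X$, the class $\RP^{[d]}[x]$ has at most $k$ points for $\mu$-a.e.\ $x$. Since $\mu$ projects to $\nu_d$, this is (1). Lemma \ref{count} gives (2). Finally, if a factor map onto a minimal system has a finite fibre, then the fibres of least cardinality lie over a residual set \cite[Proposition 2.14]{HLSY}. This gives (3).
\end{proof}

\begin{rem}\label{poly}
(1) The factor $X_d$ cannot be replaced by $X_{d-1}$. Indeed, by Lemma \ref{inrp} every system of order $d$ satisfies the hypothesis with $k=1$.

(2) Suppose that $\Pi(\mu)$ is finite for some ergodic $\mu$, and fix any sequence of patterns $P_1,P_2,\ldots$. The same proof shows that the case $d=\infty$ remains true when $\AP_\infty$-sets are replaced by sets of the form $\bigcup_jP_j(n_j)$.
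\end{rem}

\subsection{A necessary and sufficient condition}

A regular extension may have nontrivial $\Ind_{fip}$-pairs (Example \ref{ex:tame}). After localization, however, independence determines $N_\infty$ exactly.

\begin{thm}\label{converse}
Let $(X,T)$ be minimal, let $\mu$ be ergodic and let $k\in\N$. The following are equivalent.
\begin{enumerate}
\item $N_\infty\le k$.
\item For every $\ep>0$ there is a compact set $D$ with $\mu(D)>1-\ep$ such that no essential tuple of length $k+1$ is an $\Ind_{fip}$-tuple on $D$.
\item There is a Borel set $D$ with $\mu(D)>0$ such that no essential tuple of length $k+1$ is an $\IT^{[\infty]}$-tuple on $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{ae}.

Assume (1). Choose a compact set $C\subset X_\infty$ with $\nu_\infty(C)>1-\ep$ over which all fibres have at most $k$ points, and put $D=\pi_\infty^{-1}(C)$. Let $(x_1,\ldots,x_{k+1})$ be an $\Ind_{fip}$-tuple on $D$. For each $r$, let $U_i$ be the ball of radius $1/r$ around $x_i$. Take $a_1,\ldots,a_r$ whose nonempty subset sums form an independence set for these balls on $D$.

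Assigning $U_1$ to every sum, we get $u_r\in D$ with $T^tu_r\in U_1$ for all sums $t$. Let $x\in D$ be a limit point of $(u_r)$. Then $(x,x_1,\ldots,x_1)\in\Q^{[l]}$ for every $l$.

Next fix $i$, and assign $U_1$ to $a_r$ and $U_i$ to every other sum. The sums which involve $a_r$ form a cube of dimension $r-1$. Letting $r\to\infty$, we get $(x_1,x_i,\ldots,x_i)\in\Q^{[l]}$ for every $l$.

By Theorem \ref{rp}, all the $x_i$ lie in $\RP^{[\infty]}[x]$. This set has at most $k$ points, so the tuple is not essential.
\end{proof}

\subsection{Systems which are not minimal}

\begin{thm}\label{nonminimal}
Let $1\le d\le\infty$, and let $(X,T)$ be any system without essential $\IT^{[d]}$-tuples of length $k+1$. Then the support of each ergodic measure carries at most $k$ ergodic measures. If $k=1$, this support is minimal and is a regular extension of its maximal $d$-step nilfactor.
\end{thm}

\begin{proof}
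Let $\mu$ be ergodic. By Theorem \ref{ae}, almost every fibre of the factor map $J_d\to Z_d$ has at most $k$ points. By Lemma \ref{count}, $J_d$ has at most $k$ ergodic measures. The same is then true of its factor $\supp\mu$.

If $k=1$, then $\supp\mu$ is uniquely ergodic with a measure of full support. Hence it is minimal, and Theorem \ref{main} applies to it.
\end{proof}

\section{Examples}\label{s:ex}

Two of the examples use the classical construction of almost automorphic systems. Let $\Omega$ be an infinite odometer, with the rotation by $1$. Let $K\subset\Omega$ be closed and nowhere dense, and let $f:\Omega\setminus K\to\{0,1\}$ be continuous. Define
\[
X_f=\overline{\big\{\big(g,(f(g+n))_{n\in\Z}\big):g\notin K+\Z\big\}}\subset\Omega\times\{0,1\}^\Z,
\]
with the product of the rotation and the shift. The projection $\pi:X_f\to\Omega$ has singleton fibres outside $K+\Z$, and these fibres are dense in $X_f$. So $X_f$ is minimal, $\pi$ is almost one-to-one, and $\pi=\pi_d$ for all $d\ge1$. Let $[i]$ be the set of points with the symbol $i$ at time $0$. Two distinct points of a fibre are separated by $T^{-t}[0]$ and $T^{-t}[1]$ for some $t$.

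\subsection{The hypothesis of Theorem \ref{main} is strictly weaker}

A minimal $2$-step nilsystem which is not a rotation has nontrivial $\IT$-pairs but no nontrivial $\IT^{[2]}$-pairs, by Corollary \ref{open}. The next example, in the spirit of the tame non-null Toeplitz system of \cite{KL}, makes the comparison with $\Ind_{ap}$ and $\Ind_{fip}$.

\begin{ex}\label{ex:tame}
There is a minimal system with a nontrivial $\Ind_{ap}$-pair and with no nontrivial $\IT^{[d]}$-pair for any $d$.
\end{ex}

Take $\Omega=\Z_2$ and $K=\{0\}$. Let $b_j:\Z/2^j\Z\to\{0,1\}$ be a de Bruijn word, that is, a cyclic word containing every word of length $j$. Define
\[
f(2^{j-1}+2^jt)=b_j(t\bmod2^j)\qquad(j\in\N,\ t\in\Z_2).
\]
Every fibre has at most two points, and the fibre over $0$ is $\{x_0,x_1\}$ with $x_i\in[i]$. The sets $[i]\cap\pi^{-1}(2^{j-1}\Z_2)$ form a neighborhood base at $x_i$. For each $j$, the progression $\{2^j,2\cdot2^j,\ldots,j2^j\}$ is an independence set for these two sets. So $(x_0,x_1)$ is an $\Ind_{ap}$-pair.

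Suppose there were a nontrivial $\IT$-pair. By Lemma \ref{inrp} it would lie in a fibre, so $([0],[1])$ would have an infinite independence set $\{t_1,t_2,\ldots\}$. We may assume that $t_l\to h$ in $\Z_2$. By compactness, every $0$-$1$ sequence would be read by some point at the times $t_l$. But the sequence read is eventually constant, except for the at most two points over $-h$. This is a contradiction.

\subsection{Infinite IP-sets cannot be used}

Every infinite IP-set contains a set $B+C$ with $|B|=3$ and $C$ infinite. Theorem \ref{main} fails if $\AP_\infty$-sets are replaced by sets containing such sums.

\begin{ex}
In the Morse system $N_\infty=2$, but no two disjoint closed sets have an independence set $B+C$ with $|B|=3$ and $C$ infinite.
\end{ex}

Recall that the Morse system factors onto $\Z_2$, with fibres of four points over $\Z$ and of two points elsewhere. The four points over $0$ are linked by asymptotic pairs, so they are identified in every distal factor. Hence the distal extension $X_\infty\to\Z_2$ has a singleton fibre and is an isomorphism. This gives $N_\infty=2$.

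Suppose that $B+C$ is an independence set for disjoint closed sets $U_1,U_2$. Choose $c_l\in C$ converging in $\Z_2$, with the sets $B+c_l$ pairwise disjoint. By compactness there is a point $x$ such that $T^{c_l}x$ visits infinitely often each of the eight disjoint closed sets $\bigcap_{b\in B}T^{-b}U_{s(b)}$. Then $(T^{c_l}x)$ has at least eight limit points, all in one fibre. This is impossible.

\subsection{The assumption on $\Pi(\mu)$ cannot be removed}

First we show that Remark \ref{poly}(2) needs this assumption.

\begin{ex}
For every infinite set $\Pi$ of primes, the odometer $\Omega=\prod_{p\in\Pi}\Z/p\Z$ has a minimal almost one-to-one extension with $N_\infty\ge2$ and the following property. Any two distinct points have neighborhoods with no independence set $\{n^2,2n^2,3n^2\}$, $n\in\N$.
\end{ex}

The set $R=\{\pm g^2:g\in\Omega\}$ is compact and symmetric, and contains $0$. It is null, because an odd prime $p$ has only $(p+1)/2$ squares. Choose a compact set $K$ of positive measure disjoint from $\Z+R$. Then $K+R$ is closed and misses $\Z$, so it is nowhere dense.

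Take a sequence $(g_j)$ in $K$ such that every point of $K$ is a subsequential limit of both $(g_{2j})$ and $(g_{2j+1})$. Choose inductively cosets $B_j$ of open subgroups of $\Omega$ such that $B_j$ lies in the ball of radius $1/j$ around $g_j$ and
\[
B_j\cap(K+R)=\emptyset,\qquad B_j\cap(B_l+R)=\emptyset\quad(l<j).
\]
This is possible because $K+R$ is nowhere dense and the compact sets $B_l+R$ miss $K$. The $B_j$ are pairwise disjoint and accumulate only on $K$.

Let $f=1$ on $\bigcup_jB_{2j}$ and $f=0$ on the rest of $\Omega\setminus K$. Then $f$ is continuous and takes both values near every point of $K$. So all fibres of $X_f$ over $K$ are nontrivial, and $N_\infty\ge2$.

If $f(g)=f(g+n^2)=1$, then $g$ and $g+n^2$ lie in the same coset $B_{2j}$, and so does $g+2n^2$. Hence the word $110$ never occurs along a progression with square difference. This settles pairs in a common fibre. Points in different fibres have neighborhoods with no independence set of size two, since the rotation is an isometry.

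\medskip

In a totally minimal system, $\{T^{n^2}x:n\in\Z\}$ is dense for a residual set of $x$ \cite{GHSWY}. Our last example shows that this can fail on a set of positive measure. Thus the assumption in Theorem \ref{saturation}(2) cannot be replaced by total minimality, or even by topological weak mixing.

\begin{ex}
There is a weakly mixing minimal subshift, with an ergodic measure $\mu$, such that $\{T^{n^2}x:n\in\Z\}$ is not dense for a set of $x$ of positive $\mu$-measure.
\end{ex}

Let $s(\ell)$ be the proportion of squares among the residues modulo $\ell$. It is small when $\ell$ has many prime factors. So we can choose $\ell_1=1,\ell_2,\ldots$ such that $\ell_{j+1}=\ell_j(\ell_j+1+r_j)$ with integers $r_j\ge2$, and
\[
\sum_{j\ge1}\ell_j(\ell_j+1)\,s(\ell_{j+1})\le\tfrac12 .
\]
In the manner of Chacon's construction, define words $w_j$ of length $\ell_j$ by
\[
w_1=1,\qquad w_{j+1}=(w_j0)^{\ell_j}\,w_j^{\,r_j}.
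\]
Let $X$ be the set of sequences all of whose finite subwords occur in some $w_j$.

For $J\ge j$, the word $w_J$ consists of copies of $w_j$ separated by at most one $0$. So $X$ is minimal. Both $w_jw_j$ and $w_j0w_j$ occur, so every nonempty open set has $\ell_j$ and $\ell_j+1$ as return times for large $j$. It follows that $1$ is the only continuous eigenvalue. Thus $X$ is weakly mixing and $X_\infty$ is a point.

By induction on $J$, the periodic sequence $w_J^\infty$ has the symbol $0$ at position $t$ only if $t\bmod\ell_{j+1}$ lies in $[0,\ell_j(\ell_j+1))$ for some $j<J$. By the choice of the $\ell_j$, at least half of the shifts of $w_J^\infty$ belong to the closed set
\[
A=\{x\in\{0,1\}^\Z:x(n^2)=1\text{ for all }n\in\Z\}.
\]
A weak$^*$ limit point of the invariant measures on these periodic orbits is carried by $X$, and gives $A$ measure at least $1/2$. Some ergodic component $\mu$ therefore has $\mu(A)>0$. For $x\in A$, the points $T^{n^2}x$ avoid the nonempty open set $\{x'\in X:x'(0)=0\}$.

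\section{Appendix}

\begin{proof}[Proof of Lemma \ref{homog}]
Let $H$ be the group in the definition of a homogeneous measure. It acts on $W_2$ through its second coordinate. The marginal $\lambda_2$ of $\lambda$ is $H$-invariant, and its support $Y$ is a finite disjoint union of compact $H$-orbits.

Let $g$ be a bounded Borel version of $\E_\lambda(F|W_2)$. For $h\in H$, invariance gives $g\circ h=\E_\lambda(F\circ h|W_2)$ almost everywhere. Given $\ep>0$, there is therefore a neighborhood $O$ of the identity of $H$ such that
\[
\|g\circ h-g\|_{L^\infty(\lambda_2)}\le\|F\circ h-F\|_\infty\le\ep\qquad(h\in O).
\]
Choose a continuous $\kappa\ge0$ with compact support in $O$ and integral $1$ for right Haar measure. Put
\[
g_\kappa(y)=\int_H\kappa(h)\,g(hy)\,dh\qquad(y\in Y).
\]
By Fubini's theorem, $|g_\kappa-g|\le\ep$ almost everywhere.

For fixed $y\in Y$, the function
\[
h_0\mapsto g_\kappa(h_0y)=\int_H\kappa(hh_0^{-1})\,g(hy)\,dh
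\]
is continuous on $H$. The orbit map $H\to Hy$ is open, since $H$ is a connected Lie group and $Hy$ is compact. Hence $g_\kappa$ is continuous on each orbit, and so on $Y$.

As $C(Y)$ is closed in $L^\infty(\lambda_2)$, the function $g$ agrees almost everywhere with a continuous function on $Y$. The latter extends continuously to $W_2$.
\end{proof}

\end{document}
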